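\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{thm}{Theorem}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\para}[1]{\par\medskip\refstepcounter{lemma}\noindent
  \textbf{\thelemma\ #1}\ }
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\ov}{\overline}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large A short comparison of the two notions of unit\\[4pt]
in a monoidal category}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Kock's theorem that units with left and right
constraints are the same as Saavedra units, compatibly with morphisms of
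units and with strong and lax monoidal functors. The generalised elements
of a multiplicative functor form a semigroup, and a candidate unit acts on
it by an operator $L$. The classical unit axiom says that $L$ is the
identity, while the Saavedra axiom makes $L$ idempotent. This observation
gives all the functoriality statements at once, as well as the uniqueness
of units. The proof is self-contained and needs no diagrams.
\end{abstract}

\noindent{\em Subject classification (MSC2020)}: 18M05

\section*{Introduction}

\head{Units.}
There are two ways to specify a unit for an associative tensor product.
Mac Lane \cite{MacLane} asks for an object $I$ together with left and right
constraints, subject to axioms. Saavedra \cite{Saavedra} asks only for an
isomorphism $I\otimes I\to I$, where tensoring with $I$ on either side is
fully faithful. Kock \cite{Kock} completed Saavedra's proof that the two
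notions agree, and extended the comparison to morphisms and functors.
Following him, we speak of {\em LR units} and {\em Saavedra units}.

For the units themselves, the comparison rests on one application of the
interchange law. Most of the work lies in functoriality. In \cite{Kock}
there are separate diagram chases for the uniqueness of units, for their
morphisms, for strong functors and for lax functors. This note replaces
them by a single argument.

\head{Idempotents.}
Let $\eps$ be an element of a semigroup, and put $L(u)=\eps u$. Then
$L(uv)=L(u)v$. So if $L$ fixes $\eps$, it fixes every $\eps u$, which means
that $L$ is idempotent. If $L$ is also injective, it is the identity, and
$\eps$ is a left unit.

We apply this to a multiplicative functor $X\mapsto\ov X$. The arrows of
the form $A\to\ov X$ can be multiplied, and a proposed unit comparison
$\eps:J\to\ov I$ is one of these arrows. The left unit axiom for the
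functor becomes $L=\id$, and its Saavedra counterpart becomes
$L(\eps)=\eps$.

\head{Overview of results.}
The theorem to be proved consists of Propositions 2.9, 2.19, 3.5, 3.13 and
6.2 of \cite{Kock}, together with the contractibility statement 1.7. The
definitions, all recalled below, are the ones used there.

\begin{thm}[Kock]
\textup{(i)} In a semi-monoidal category, $(I,\lambda,\rho)\mapsto
(I,\rho_I)$ is a bijection from LR units to Saavedra units.

\textup{(ii)} Under this bijection the two notions of lax monoidal functor
coincide, and so do the two notions of strong monoidal functor. In each
case the resulting $2$-categories of monoidal categories are isomorphic.

\textup{(iii)} The two notions of morphism of units coincide, and the
category of units is contractible if it is nonempty.
\end{thm}

Part (i) is \ref{bij}. Part (ii) is \ref{main} and \ref{two}, and its proof
uses only the two identities of Lemma~\ref{key}. Part (iii) is \ref{morph},
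obtained by specialising to the identity functor. As an application we
recover the description of strong monoidal functors as those that lift to
the categories of units (\ref{lift}). We do not revisit the fair monoidal
categories of \cite[\S5]{Kock}.

\head{Earlier work.}
Saavedra's definition is adopted in \cite[Ch.~2]{EGNO} and in Kerodon
\cite{Lurie}. The latter is the closest treatment known to us after
\cite{Kock}. It proves the uniqueness of units (Tag 00CB) and, separately,
a criterion for lax functors (Tag 00DN). That criterion requires a
monomorphism at every object, so a further argument is needed to reach the
lax case of (ii). Here the criterion is a by-product (\ref{byproducts}).
The redundancy of the unit axioms for pseudo-functors is also studied by
Houston \cite[Ch.~2]{Houston}. The ingredients we borrow are identified in
\ref{hist1}, \ref{hist2} and \ref{hist3}. What this note contributes is the
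reduction to Lemma~\ref{key}.

\section{LR units and Saavedra units}

\para{Conventions.}
A {\em semi-monoidal category} is a category $\CC$ with a tensor product
$\CC\times\CC\to\CC$, which, as in \cite{Kock}, is taken to be strictly
associative. Juxtaposition denotes the tensor product and binds more
tightly than composition, which is always written $\circ$. Inside a tensor
product of arrows, an object stands for its identity arrow. Reversing the
tensor product turns each statement into its {\em mirror image}.

\para{LR units.}
An {\em LR unit} is an object $I$ with natural isomorphisms
$\lambda_X:IX\to X$ and $\rho_X:XI\to X$ such that
\begin{align}
\lambda_I&=\rho_I, \label{A1}\\
\lambda_{XY}&=\lambda_XY, \label{A2}\\
\rho_{XY}&=X\rho_Y, \label{A3}\\
X\lambda_Y&=\rho_XY. \label{A4}
\end{align}

\para{Saavedra units.}
Call $I$ {\em cancellable} if $X\mapsto IX$ and $X\mapsto XI$ are fully
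faithful. A {\em Saavedra unit} is a cancellable object $I$ with an
isomorphism $\alpha:II\to I$. No equation is imposed.

\begin{prop}\label{bij}
The assignment $(I,\lambda,\rho)\mapsto(I,\rho_I)$ is a bijection from LR
units to Saavedra units.
\end{prop}

\begin{proof}
The object $I$ of an LR unit is cancellable, since tensoring with it on
either side is isomorphic to the identity functor. So the assignment is
well defined.

Fix a Saavedra unit $(I,\alpha)$. There is at most one pair
$(\lambda,\rho)$ satisfying \eqref{A4} and $\rho_I=\alpha$. Indeed, the
case $X=I$ of \eqref{A4} reads $I\lambda_Y=\alpha Y$ and determines
$\lambda$. The case $Y=I$ then determines $\rho$.

For existence, use full faithfulness to define $\lambda$ and $\rho$ by
\[
I\lambda_Y=\alpha Y,\qquad \rho_XI=X\alpha .
\]
They are natural isomorphisms because the right-hand sides are. The
interchange law gives
\[
X\lambda_Y\circ\rho_XIY=\rho_XY\circ XI\lambda_Y .
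\]
Both $\rho_XIY$ and $XI\lambda_Y$ equal the isomorphism $X\alpha Y$, so
\eqref{A4} holds. In particular
\[
\alpha I=I\lambda_I=\rho_II=I\alpha .
\]
Thus $\alpha$ is associative, and cancelling $I$ gives
$\lambda_I=\alpha=\rho_I$. Finally
$I\lambda_{XY}=\alpha XY=I\lambda_XY$ gives \eqref{A2}, and \eqref{A3} is
its mirror image.
\end{proof}

From now on a {\em unit} carries both structures, with
$\alpha=\lambda_I=\rho_I$.

\para{Historical remarks.}\label{hist1}
The construction of $\lambda$ and $\rho$ is Saavedra's, and the interchange
argument is that of \cite[2.6]{Kock}. Kock's proof also uses Kelly's
theorem \cite{Kelly} that \eqref{A4} implies \eqref{A1}--\eqref{A3}. Above,
this theorem is a consequence: the uniqueness step uses only \eqref{A4}, so
any natural isomorphisms satisfying \eqref{A4} are the ones constructed
from $\rho_I$.

\section{Functoriality}

\para{Multiplicative functors.}
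A (lax) {\em multiplicative functor} is a functor $\CC\to\DD$,
$X\mapsto\ov X$, between semi-monoidal categories, with natural arrows
$\phi_{X,Y}:\ov X\,\ov Y\to\ov{XY}$ such that
\[
\phi_{XY,Z}\circ\phi_{X,Y}\ov Z=\phi_{X,YZ}\circ\ov X\phi_{Y,Z}.
\]
It is {\em strong} if $\phi$ is invertible. In this section we fix a
multiplicative functor, units $(I,\alpha)$ in $\CC$ and $(J,\beta)$ in
$\DD$, and an arbitrary arrow $\eps:J\to\ov I$.

\para{Unit compatibilities.}\label{compat}
The arrow $\eps$ is an {\em LR compatibility} if, for all $X$,
\begin{equation}\label{LR}
\ov{\lambda_X}\circ\phi_{I,X}\circ\eps\ov X=\lambda_{\ov X},
\qquad
\ov{\rho_X}\circ\phi_{X,I}\circ\ov X\eps=\rho_{\ov X}.
\end{equation}
Put $\mu=\ov\alpha\circ\phi_{I,I}:\ov I\,\ov I\to\ov I$. The arrow $\eps$
is a {\em Saavedra compatibility} \cite[6.1]{Kock} if it satisfies three
conditions:
\begin{itemize}
\item[(H)] it is a semi-monoid homomorphism:
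  $\mu\circ\eps\eps=\eps\circ\beta$;
\item[(G)] it is gentle: $\mu\circ\eps\ov I$ and $\mu\circ\ov I\eps$ are
  monomorphisms;
\item[(E)] $\phi_{I,X}$ and $\phi_{X,I}$ are epimorphisms for all $X$.
\end{itemize}
A {\em lax monoidal functor}, in either sense, is a multiplicative functor
with a compatibility of that kind. It is {\em strong} if $\phi$ and $\eps$
are invertible. In that case (G) and (E) are automatic, and the Saavedra
definition reduces to (H), as in \cite[3.4]{Kock}.

\begin{prop}\label{main}
The arrow $\eps$ is an LR compatibility if and only if it is a Saavedra
compatibility.
\end{prop}

The proof follows Lemma~\ref{key}.

\para{Elements.}
An {\em element} is an arrow $u:A\to\ov X$ in $\DD$, with the object $X$
recorded as part of the data. Its product with $v:B\to\ov Y$ is
\[
u*v=\phi_{X,Y}\circ uv:\ AB\to\ov{XY}.
\]
The axioms on $\phi$ say that this product is associative and natural:
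\begin{align}
(u*v)*w&=u*(v*w),\label{ass}\\
(\ov f\circ u\circ g)*(\ov{f'}\circ v\circ g')
  &=\ov{ff'}\circ(u*v)\circ gg'.\label{nat}
\end{align}
Define left multiplication by $\eps$ as
\[
L(u)=\ov{\lambda_X}\circ(\eps*u)\circ\lambda_A^{-1}:\ A\to\ov X,
\]
and put $e_X=L(\id_{\ov X})$. Since $\lambda_I=\alpha$ and
$\lambda_J=\beta$, the definitions in \ref{compat} now read as follows:
\begin{center}
\begin{tabular}{lcl}
the left half of \eqref{LR} at $X$ & says that & $e_X=\id$;\\
condition (H) & says that & $L(\eps)=\eps$;\\
the left half of (G) & says that & $e_I$ is a monomorphism.
\end{tabular}
\end{center}

\begin{lemma}\label{key}
\textup{(a)} $L(\ov f\circ u\circ g)=\ov f\circ L(u)\circ g$. In
particular, $L(u)=e_X\circ u$.

\textup{(b)} $L(u*v)=L(u)*v$.
\end{lemma}

\begin{proof}
By \eqref{nat} we have
$\eps*(\ov f\circ u\circ g)=\ov{If}\circ(\eps*u)\circ Jg$, so (a) is the
naturality of $\lambda$. For (b), use \eqref{A2} in both categories
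together with \eqref{ass}, and then \eqref{nat}:
\[
L(u*v)=\ov{\lambda_XY}\circ\big((\eps*u)*v\big)\circ\lambda_A^{-1}B
=L(u)*v. \qedhere
\]
\end{proof}

Hence if $L$ fixes $u$, it also fixes every $\ov f\circ u\circ g$ and every
$u*v$.

\begin{proof}[Proof of \ref{main}]
Condition (H) is its own mirror image. So it suffices to show that the left
half of \eqref{LR} is equivalent to (H) together with the left halves of
(G) and (E).

Suppose that every $e_X$ is an identity. Then $L(\eps)=\eps$, and $e_I$ is
a monomorphism. Also $\phi_{I,X}\circ\eps\ov X$ is invertible by
\eqref{LR}, so $\phi_{I,X}$ is an epimorphism.

Conversely, suppose that $L$ fixes $\eps$. Then it fixes $\eps*u$, and
hence $L(u)$, for every $u$. Taking $u=\id_{\ov X}$ gives
\begin{equation}\label{idem}
e_X\circ e_X=e_X .
\end{equation}
Since $e_I$ is a monomorphism, it is the identity; that is, $L$ fixes
$\id_{\ov I}$. So $L$ fixes $\id_{\ov I}*\id_{\ov X}=\phi_{I,X}$, and hence
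the epimorphism $p=\ov{\lambda_X}\circ\phi_{I,X}$. From $e_X\circ p=p$ we
get $e_X=\id$.
\end{proof}

\begin{cor}\label{two}
The $2$-category of monoidal categories, lax monoidal functors and monoidal
transformations in the LR sense is isomorphic to the one in the Saavedra
sense. The same holds with strong functors.
\end{cor}

\begin{proof}
The objects correspond by \ref{bij} and the $1$-cells by \ref{main}. On
both sides, a $2$-cell is a natural transformation $\theta$ with
$\theta_{XY}\circ\phi_{X,Y}=\phi'_{X,Y}\circ\theta_X\theta_Y$ and
$\theta_I\circ\eps=\eps'$. Identities and composites are given on both
sides by the same formulae, which mention none of $\lambda,\rho,\alpha$.
\end{proof}

\para{By-products.}\label{byproducts}
Three further known results can be read off.

If $\phi$ and $\eps$ are invertible, the single equation $e_I=\id$ implies
both halves of \eqref{LR}, because it gives $L(\eps)=\eps$. This is
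\cite[3.12]{Kock}.

If $\CC$ is the terminal category, the proof is finished before (E) is
used. So the unit of a monoid is the same as a gentle semi-monoid
homomorphism from $J$. This is \cite[4.5]{Kock}.

Equation \eqref{idem} uses only (H). So the left half of \eqref{LR} is
equivalent to (H) together with the condition that every $e_X$ be a
monomorphism. This is Lurie's criterion \cite[Tag 00DN]{Lurie}.

\para{Remark.}
Two points about lax functors are left open in \cite[\S6]{Kock}, and small
semigroups settle both. Let $\DD$ be the category of finite sets, made
strict by using ordinals and the lexicographic product.

First, (E) cannot be omitted. Let $\CC$ be the discrete monoid $\{I,Z\}$
with unit $I$ and $ZZ=Z$. Put $\ov I=\{\eps\}$ and $\ov Z=\{0,x\}$, with
$\eps*\eps=\eps$ and all other products equal to $0$. Then (H) and (G)
hold, but $e_Z$ is constant.

Second, the left half of \eqref{LR} does not imply the right half. Take
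$\CC$ terminal, and let $\ov I$ be a two-element set with $x*y=y$. Either
element is a left unit, and neither is a right unit.

\para{Historical remarks.}\label{hist2}
The product $*$ is the usual tensor product on the comma category of a
multiplicative functor; for its relation to units see
\cite[Tag 00MT]{Lurie}. The case $u=\id_{\ov I}$ of \ref{key}(b), and the
cancellation of an epimorphism at the end of the proof, occur in
\cite[6.4]{Kock}. The saving comes from applying the same identity to
$u=\eps$. This yields \eqref{idem}, which takes the place of the seven-cell
diagram behind \cite[3.11 and 6.3]{Kock}.

\section{The category of units}

\para{Morphisms of units.}
Let $(J,\beta)$ and $(I,\alpha)$ be units of the same category $\CC$, and
distinguish their constraints by superscripts. An arrow $\psi:J\to I$ is an
{\em LR morphism} if, for all $X$,
\[
\lambda^I_X\circ\psi X=\lambda^J_X,\qquad
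\rho^I_X\circ X\psi=\rho^J_X .
\]
It is a {\em Saavedra morphism} if $\alpha\circ\psi\psi=\psi\circ\beta$ and
$\psi$ is {\em tensor cancellable}. The latter means that the map
\[
\CC(A,X)\to\CC(JA,IX),\qquad u\mapsto\psi u,
\]
and its mirror image are bijective for all $A$ and $X$.

\begin{prop}\label{morph}
The two kinds of morphism coincide, and there is exactly one morphism from
any unit to any other. Hence the two categories of units are isomorphic,
and they are contractible if nonempty.
\end{prop}

\begin{proof}
Apply the previous section to the identity functor, with $\phi=\id$ and
$\eps=\psi$. An LR morphism is then an LR compatibility, the homomorphism
condition is (H), and (E) is trivial. Moreover
\[
L(u)=\lambda^I_X\circ\psi u\circ(\lambda^J_A)^{-1},
\]
so tensor cancellability says that $L$ and its mirror image are bijective
on every hom set. For an LR morphism they are identities, so it is a
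Saavedra morphism. Conversely, injectivity of $L(u)=e_I\circ u$ and of its
mirror image is (G), so a Saavedra morphism is an LR morphism by
\ref{main}.

The equation $e_I=\id$ reads $\psi I=\alpha^{-1}\circ\lambda^J_I$. Since
$I$ is cancellable, it has exactly one solution $\psi$, and this solution
is invertible. It satisfies $L(\psi)=e_I\circ\psi=\psi$, so it is a
morphism by the strong case of \ref{main}.
\end{proof}

This completes the proof of the Theorem. We write $U(\CC)$ for the category
of units. By \ref{morph} and the strong case of \ref{main}, its arrows are
precisely the semi-monoid isomorphisms between units.

\para{Products of units.}\label{tensor}
Given units $I$ and $K$, make $IK$ a unit by transporting the structure of
$K$ along $\lambda^I_K:IK\to K$. By \eqref{A2}, naturality and \eqref{A4},
its constraints are
\[
\lambda^K_X\circ\lambda^I_KX=\lambda^I_X\circ I\lambda^K_X,\qquad
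\rho^K_X\circ X\lambda^I_K=\rho^K_X\circ\rho^I_XK .
\]
So this is the product of \cite[1.8]{Kock}, and the right-hand sides show
that it is associative. For morphisms of units $\psi:I\to I'$ and
$\chi:K\to K'$ we have
$\lambda^{I'}_{K'}\circ\psi\chi=\chi\circ\lambda^I_K$, so $\psi\chi$ is
again a morphism of units. Thus $U(\CC)$ is semi-monoidal, and the
forgetful functor to $\CC$ preserves products strictly.

\begin{prop}[{\cite[3.9, 3.17]{Kock}}]\label{lift}
For a strong multiplicative functor $\CC\to\DD$ between categories with
units $I$ and $J$, the following are equivalent:

\textup{(i)} it admits an invertible unit compatibility;

\textup{(ii)} $(\ov I,\mu)$ is a unit;

\textup{(iii)} it lifts, together with $\phi$, to a strong multiplicative
functor $U(\CC)\to U(\DD)$.

\noindent The compatibility and the lift are then unique.
\end{prop}

\begin{proof}
An invertible compatibility is a semi-monoid isomorphism
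$(J,\beta)\to(\ov I,\mu)$. If one exists, then $\ov I$ is cancellable,
which gives (ii). Given (ii), there is exactly one by \ref{morph}.

Assume (ii). The functor preserves semi-monoid isomorphisms, and all units
are isomorphic, so it sends units to units and their morphisms to
morphisms. Let $I$ and $K$ now be any two units of $\CC$. Proposition
\ref{main}, with the unit $\ov I$ in $\DD$ and $\eps=\id$, gives
\[
\ov{\lambda^I_K}\circ\phi_{I,K}=\lambda^{\ov I}_{\ov K}.
\]
By \ref{tensor}, both $\ov{\lambda^I_K}$ and $\lambda^{\ov I}_{\ov K}$ are
morphisms of units. Hence so is $\phi_{I,K}$, and (iii) follows.

Finally, suppose that a lift sends $(I,\alpha)$ to $(\ov I,\gamma)$. Then
$\ov\alpha\circ\phi_{I,I}$ and $\gamma$ are both morphisms of units
$\ov I\,\ov I\to\ov I$, so $\gamma=\mu$. This gives (ii) and the uniqueness
of the lift.
\end{proof}

\para{Historical remarks.}\label{hist3}
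The contractibility of $U(\CC)$ goes back to Saavedra. Finding $\psi$ by
cancelling $I$ on the right is the method of \cite[Tag 00CB]{Lurie}. That
morphisms of units are compatibilities on the identity functor is observed
after \cite[3.7]{Kock}, and for skew monoidal categories in
\cite{Andrianopoulos}. In both places the observation comes after morphisms
of units have been treated on their own. Here it is what makes a separate
treatment unnecessary.

\end{document}
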